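\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lcol}{\lambda^{\mathrm{col}}}
\newcommand{\lrow}{\lambda^{\mathrm{row}}}

\begin{document}

\title[Quandle homology and the Chern-Simons invariant]{Quandle homology and the Chern-Simons invariant for simple Lie groups}
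\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply connected complex simple Lie group $G$, we introduce a quandle whose colorings describe all $G$-representations of link groups.
We construct a cocycle of this quandle from the dilogarithm and generalized minors.
It computes the Chern-Simons invariant of every such representation, modulo $4\pi^2$, from a link diagram.
\end{abstract}

\maketitle

\section{Introduction}
The complex volume of a hyperbolic 3-manifold is one value of the Chern-Simons invariant, which makes sense for flat connections with any simple structure group.
Inoue and Kabaya \cite{IK} showed that it is a quandle cocycle invariant for parabolic $\PSL(2,\C)$-representations of link groups.
In this paper we remove the restrictions on the group and on the representation.

Dilogarithm formulas for the Chern-Simons invariant go back to Dupont \cite{dupont}.
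Neumann \cite{neumann} obtained one modulo $\pi^2$ for $\PSL(2,\C)$, and Goette and Zickert \cite{GZ} one modulo $4\pi^2$ for $\SL(2,\C)$.
The theorem of \cite{IK} recovers Neumann's invariant, and hence the complex volume modulo $\pi^2$, from the homology class of a diagram colored by parabolic elements.

Later work went in three directions.
In rank one, non-parabolic boundary holonomy was treated by March\'e \cite{marche}, Yoon \cite{yoon} and McPhail-Snyder \cite{MS22,MS25}; see also \cite{FN}.
The closest to our result is \cite{MS25}, which computes the $\SL(2,\C)$ invariant from a diagram with chosen logarithms of the meridians.
In higher rank, Garoufalidis, Thurston and Zickert \cite{GTZ} gave a formula for boundary-unipotent $\SL(n,\C)$-representations in terms of an ideal triangulation, and Goncharov and Kislinskyi \cite{GK} constructed a cluster cocycle for the universal second Chern class of any split simply connected semisimple group.
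On the quandle side, Nosaka \cite{nosaka16,nosaka26} and Inoue \cite{inoue} developed ways to turn relative group cocycles into quandle cocycles.
To our knowledge, in higher rank there has been no explicit formula on link diagrams, and no dilogarithm formula has been proved for arbitrary boundary holonomy.

Let $G$ be a simply connected complex simple Lie group.
We consider the quandle $X$ of triples consisting of an element of $G$, a flag fixed by it, and a logarithm of its eigenvalues.
Every representation of a link group into $G$ comes from a coloring by $X$.
We construct a class
\[
[\cs]\in H^2_Q(X;\mathrm{Hom}(\Z[G],\C/4\pi^2\Z))
\]
whose weight at a crossing is an explicit finite sum of dilogarithms and a bilinear term.
Our main result (Theorem \ref{thm:main}) says that, for every oriented link $L\subset S^3$ and every shadow coloring $\cS$ of a diagram of $L$,
\begin{equation}\label{eq:intro}
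\langle[\cs],[C(\cS)]\rangle=\CS(L,\cS)\quad\text{in }\C/4\pi^2\Z .
\end{equation}
The right-hand side is the Chern-Simons invariant of the representation, defined by an integral in Section \ref{sec:cs}.
The representation may be reducible, and its meridians may lie in any conjugacy classes.
The modulus $4\pi^2\Z$ is the group of periods of the Chern-Simons integral, so no information is lost.

By surgery, (\ref{eq:intro}) computes the Chern-Simons invariant of every flat $G$-bundle on every closed oriented 3-manifold (Corollary \ref{cor:closed}).
The arguments of the dilogarithms also define an invariant in the pre-Bloch group.
For parabolic $\SL(2,\C)$-colorings, the two invariants together determine Neumann's invariant, and (\ref{eq:intro}) reduces modulo $\pi^2$ to the formula of \cite{IK} (Proposition \ref{prop:parabolic}).

We subdivide the octahedra of \cite{IK} so that every tetrahedron has one vertex of each of four types.
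The Chern-Simons integral then becomes the Wess-Zumino term of a map from a surface to $G$, much as for a Heegaard splitting in \cite{GMT}.
We evaluate this term by a formula of the kind introduced by Gaw\k{e}dzki \cite{gawedzki}, using translates of the big Bruhat cell.
The minors and their exchange relation are due to Fomin and Zelevinsky \cite{FZ}, and their link with the dilogarithm is an idea of cluster theory \cite{FG,GK}.

Finally, we mention two limitations.
For a group that is not simply connected, our formula applies only to representations that lift to the universal cover; this is automatic for knots.
Also, we identify the invariant in the pre-Bloch group with a known class only for parabolic $\SL(2,\C)$-colorings.

The paper is arranged as follows.
Section \ref{sec:quandle} introduces the quandle $X$, and Section \ref{sec:cs} the Chern-Simons invariant of a coloring.
In Section \ref{sec:minors} we attach a sum of dilogarithms to an element of $G$.
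In Section \ref{sec:wz} we show that such sums compute the Chern-Simons integral.
We construct the cocycle and prove (\ref{eq:intro}) in Section \ref{sec:main}.
The last section contains examples.

\section{Quandle consisting of decorated elements of $G$}\label{sec:quandle}
In this section, we fix notation and define the quandle $X$ and its shadow colorings.

\subsection{Notation}
Let $T\subset G$ be a maximal torus with Lie algebra $\ft$, and let $B_\pm=TN_\pm$ be opposite Borel subgroups.
We write $\alpha_i$, $\alpha_i^\vee\in\ft$, $\omega_i$ and $s_i$ for the simple roots, simple coroots, fundamental weights and simple reflections.
Let $\varphi_i:\SL(2,\C)\to G$ be the homomorphism belonging to $\alpha_i$, and put
\[
y_i(c)=\varphi_i\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad
\bar s_i=\varphi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We normalize the invariant form on the Lie algebra of $G$ so that $d_i=\frac12\langle\alpha_i^\vee,\alpha_i^\vee\rangle$ is $1$ for long roots.
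For $\SL(n,\C)$ it is the trace form.
Each $d_i$ is an integer, and $\langle\alpha_i^\vee,H\rangle=d_i\alpha_i(H)$ for $H\in\ft$.
For $g=n_-tn_+$ in the big cell $G^0=N_-TN_+$, we write $[g]_0=t$.
A \emph{flag} is a coset $B_+a$, and $G$ acts on flags from the right.

\subsection{Quandle and quandle homology}
Let $X$ be the set of triples $x=(\mu_x,F_x,\xi_x)$, where $\mu_x\in G$, $F_x=B_+a$ is a flag, $\xi_x\in\ft$, and $a\mu_xa^{-1}\in N_+e^{\xi_x}$.
Put
\[
x\cdot g=(g^{-1}\mu_xg,\,F_xg,\,\xi_x),\qquad x*y=x\cdot\mu_y .
\]
Then $x*x=x$, each map $*y$ is bijective, and $(x*y)*z=(x*z)*(y*z)$.
Thus $X$ is a quandle.

Let $C^R_k$ be the free abelian group on the symbols $r\otimes(x_1,\dots,x_k)$ with $r\in G$ and $x_i\in X$.
The boundary of this symbol is
\[
\sum_{i=1}^k(-1)^i\bigl\{r\otimes(x_1,\dots,\widehat{x_i},\dots,x_k)
-r\mu_{x_i}\otimes(x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_k)\bigr\}.
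\]
The quandle homology $H^Q_*(X;\Z[G])$ is the homology of the quotient by the symbols with $x_i=x_{i+1}$ for some $i$.
Since $r\otimes(x,x)$ is a cycle, $H_2^Q(X;\Z[G])$ is the group of 2-cycles of $C^R_*$ modulo the cycles
\begin{equation}\label{eq:trivial}
\partial(r\otimes(x,y,z)),\qquad r\otimes(x,x).
\end{equation}
As $\C/4\pi^2\Z$ is divisible, a homomorphism from this group to $\C/4\pi^2\Z$ is the same thing as a class in $H^2_Q(X;\mathrm{Hom}(\Z[G],\C/4\pi^2\Z))$.

For $g_1,g_2\in G$, the substitution $r\mapsto g_1rg_2$, $x\mapsto x\cdot g_2$ is a chain automorphism.
We call it a \emph{translation}.

\subsection{Shadow coloring and fundamental class}
Consider an oriented link diagram on a closed oriented surface.
A \emph{shadow coloring} $\cS$ colors its arcs by $X$ and its regions by $G$, subject to two rules.
If an arc colored $x$ has the color $r$ on its right, then it has $r\mu_x$ on its left.
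If the over-arc at a crossing is colored $y$ and the under-arc on its right is colored $x$, then the under-arc on its left is colored $x*y$.
Let $x_c,y_c$ be these colors at a crossing $c$ of sign $\varepsilon_c$, and let $r_c$ be the color of the region to the right of both strands.
Then
\[
C(\cS)=\sum_c\varepsilon_c\,r_c\otimes(x_c,y_c)
\]
is a cycle, whose class in $H_2^Q(X;\Z[G])$ is invariant under Reidemeister moves.
Every 2-cycle of $C_*^R$ has this form: take a square for each term, glue the cancelling edges, and draw the dual diagram (compare \cite{CKS}).

On $S^2$, every arc coloring extends to a shadow coloring, and the color of one region is arbitrary.
By the Wirtinger presentation, arc colorings correspond to \emph{decorated representations} of the link group.
These are representations together with, for each component $K$, a flag fixed by its peripheral subgroup and a logarithm $\xi_K\in\ft$ of the $T$-part of its meridian.

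\begin{lemma}\label{lem:borel}
Every representation of a link group into $G$ can be decorated.
\end{lemma}
\begin{proof}
It suffices to show that commuting elements $g=g_sg_u$ and $h=h_sh_u$, written in Jordan form, lie in a common Borel subgroup.
The centralizer of $g_s$ is connected \cite{steinberg}, so $g_s$ and $h_s$ lie in a common maximal torus.
Hence they are central elements of the identity component $Z$ of their joint centralizer.
The commuting unipotent elements $g_u,h_u$ lie in a Borel subgroup of $Z$.
This subgroup contains the center of $Z$ and lies in a Borel subgroup of $G$.
\end{proof}

\section{Chern-Simons invariant of a decorated representation}\label{sec:cs}
In this section, we define the right-hand side of (\ref{eq:intro}), following Kirk and Klassen \cite{KK}.
All maps are piecewise smooth.

\subsection{Differential forms}
For maps $a,b$ from a manifold to $G$, put
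\[
\Omega(a)=\tfrac1{12}\langle a^{-1}da\wedge[a^{-1}da\wedge a^{-1}da]\rangle,\qquad
(a|b)=\tfrac12\langle a^{-1}da\wedge db\,b^{-1}\rangle .
\]
The form $\Omega$ is closed and bi-invariant, its group of periods is $4\pi^2\Z$, and it vanishes on $B_\pm$.
We have the Polyakov-Wiegmann identities \cite{PW}
\begin{gather}
\Omega(ab)=\Omega(a)+\Omega(b)-d(a|b),\label{eq:PW}\\
(a|b)+(ab|c)=(b|c)+(a|bc).\label{eq:assoc}
\end{gather}
We denote both sides of (\ref{eq:assoc}) by $(a|b|c)$, and define longer strings in the same way.
A constant factor may be moved across a bar, or dropped at either end of a string.
If $a$ and $b$ both map to $B_+$, or both map to $B_-$, then
$(a|b)=\frac12\langle d\log[a]_0\wedge d\log[b]_0\rangle$.

\subsection{Definition of the invariant}
We describe a flat $G$-bundle by charts in which a section is a map to $G$, and whose transition functions are constant right multiplications.
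The holonomy of a loop is $\mu$ if a parallel section with initial value $a$ returns as $a\mu$.
The ratio $\sigma'\sigma^{-1}$ of two sections is a globally defined map to $G$.
In the gauge $\sigma$ the connection form is $A=-d\sigma\,\sigma^{-1}$, and its Chern-Simons form is
\[
\tfrac12\langle A\wedge dA\rangle+\tfrac16\langle A\wedge[A\wedge A]\rangle=\Omega(\sigma).
\]
For a closed oriented 3-manifold, the integral of this form modulo $4\pi^2$ is the Cheeger-Chern-Simons invariant $\hat c_2$, normalized as in \cite{GTZ}.

Suppose a parallel field of $B_+$-cosets, or of $B_-$-cosets, is given.
A section $\sigma$ is \emph{adapted} to it if it takes values in these cosets.
Then locally $\sigma=ba$, with $a$ constant and $b$ in $B_\pm$.
Hence $\Omega(\sigma)=0$, and $\vartheta_\sigma=d\log[b]_0$ is a well-defined closed $\ft$-valued 1-form.

Let $L$ be an oriented framed link in a closed oriented 3-manifold, and let $E$ be its exterior.
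In $S^3$ we always take the longitudes that have linking number zero with the whole of $L$.
Meridians are right-handed.
A decorated representation gives a flat bundle on $E$ with a parallel flag on $\partial E$.
Choose a section $\sigma$ over $E$, adapted to this flag on $\partial E$, such that $-\vartheta_\sigma$ has period $\xi_K$ on the meridian of each component $K$.
Such a section exists because $G$ is 2-connected.
Let $\eta_K$ be the period of $-\vartheta_\sigma$ on the longitude of $K$.

\begin{definition}
The \emph{Chern-Simons invariant} of the decorated representation is
\begin{equation}\label{eq:defCS}
\CS=\int_E\Omega(\sigma)+\frac12\sum_K\langle\xi_K,\eta_K\rangle\ \in\ \C/4\pi^2\Z .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:CS}
The invariant does not depend on $\sigma$.
In a smooth family of decorated representations, $d\CS=\sum_K\langle\xi_K,d\eta_K\rangle$.
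\end{lemma}
\begin{proof}
A homotopy through admissible sections does not change (\ref{eq:defCS}), since $\Omega(\sigma)$ vanishes on $[0,1]\times\partial E$.
So we may assume $-\vartheta_\sigma=\xi_K\,ds+\eta_K\,dt$, where $s,t\in\mathbb R/\Z$ are the meridian and longitude coordinates.
Extend $A$ over the tube around $K$ as a form with values in the Lie algebra of $B_+$, whose $\ft$-part is $\phi(\varrho)\xi_K\,ds+\eta_K\,dt$.
Here $\varrho$ is the radius, and $\phi$ increases from $0$ near the core to $1$.
The Chern-Simons form of such a connection depends only on the $\ft$-part, and its integral over the tube is $\frac12\langle\xi_K,\eta_K\rangle$.
Thus $\CS$ is the Chern-Simons invariant of a connection on the closed manifold.

Up to homotopy, another choice of $\sigma$ differs on the boundary torus by $\exp(t\nu)$ with $\nu\in\ft$ and $e^\nu=1$.
This gauge transformation extends over the tube and preserves the above type of connection, so the first claim follows from gauge invariance.
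The second follows from the variation formula $\int\langle\dot A\wedge F_A\rangle$.
\end{proof}

\section{Generalized minors and the dilogarithm}\label{sec:minors}
In this section, we construct primitives of $\Omega$ on translates of the big cell and compare them.
The comparison produces a sum of dilogarithms.

\subsection{A primitive on the big cell}
For $g=n_-tn_+\in G^0$, put $\beta(g)=-(n_-|t|n_+)$.
By (\ref{eq:PW}), $d\beta=\Omega$.
Let $b_\pm$ be maps to $B_\pm$, and put $\vartheta_\pm=d\log[b_\pm]_0$ and $\vartheta=d\log[g]_0$.
Then
\begin{equation}\label{eq:beta}
\beta(b_-gb_+)=\beta(g)-(b_-|g|b_+)+\tfrac12\langle\vartheta_-\wedge\vartheta\rangle+\tfrac12\langle(\vartheta_-+\vartheta)\wedge\vartheta_+\rangle .
\end{equation}
Indeed, $(b_-|n_-|t|n_+|b_+)$ equals both $-\beta(g)+(b_-|g|b_+)$ and $\frac12\langle\vartheta_-\wedge\vartheta\rangle+(b_-n_-t|n_+b_+)$.
Separating the $T$-parts of the last two entries gives
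$(b_-n_-t|n_+b_+)=\frac12\langle(\vartheta_-+\vartheta)\wedge\vartheta_+\rangle-\beta(b_-gb_+)$.

\begin{lemma}\label{lem:reflection}
Let $g'$ be $\bar s_ig$ or $g\bar s_i^{-1}$.
Where $g,g'\in G^0$, we have $[g']_0[g]_0^{-1}\in\exp(\C\alpha_i^\vee)$ and
\[
\beta(g')-\beta(g)=\pm\tfrac12\langle d\log[g']_0\wedge d\log[g]_0\rangle ,
\]
with the sign $+$ for $g'=\bar s_ig$ and $-$ for $g'=g\bar s_i^{-1}$.
\end{lemma}
\begin{proof}
Write $g=n\,y_i(c)\,b_+$, where $b_+\in B_+$ and $n$ lies in the unipotent radical of the parabolic subgroup generated by $B_-$ and $\bar s_i$.
Then $\bar s_ig=n'\gamma b_+$, with $n'=\bar s_in\bar s_i^{-1}\in N_-$ and $\gamma=\bar s_iy_i(c)$.
A computation in $\SL(2,\C)$ shows that $\gamma\in G^0$ exactly when $c\neq0$, and then $[\gamma]_0=\exp(\alpha_i^\vee\log c)$.
The holomorphic 2-form $\beta$ vanishes on the curves $y_i(c)$ and $\gamma$.
So (\ref{eq:beta}) gives
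\[
\beta(g)=-(n|y_i(c)|b_+),\qquad
\beta(\bar s_ig)=-(n'|\gamma|b_+)+\tfrac12\langle d\log[\gamma]_0\wedge d\log[g]_0\rangle .
\]
The two strings differ only by constant factors, so they are equal.
This proves the first case.
The second is the same with left and right exchanged.
\end{proof}

The function $\Delta_i(g)=[g]_0^{\omega_i}$ extends to an irreducible regular function on $G$, and $G^0$ is the set where no $\Delta_i$ vanishes.
By \cite[Theorem 1.17]{FZ},
\begin{equation}\label{eq:FZ}
\Delta_i(g)\Delta_i(\bar s_ig\bar s_i^{-1})=\Delta_i(\bar s_ig)\Delta_i(g\bar s_i^{-1})+\prod_{l\ne i}\Delta_l(g)^{-\alpha_i(\alpha_l^\vee)} .
\end{equation}

\subsection{Flattening}
Fix a reduced expression $s_{i_m}\cdots s_{i_1}$ of the longest element of the Weyl group.
For $0\le j,k\le m$, put
\[
w_j=s_{i_j}\cdots s_{i_1},\qquad \bar w_j=\bar s_{i_j}\cdots\bar s_{i_1},\qquad g_{jk}=\bar w_j\,g\,\bar w_k^{-1}.
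\]
Thus $w_0=1$, and $w_m$ is the longest element.
Let $I$ be the grid $\{0,\dots,m\}^2$, or a row ($j$ fixed), a column ($k$ fixed) or a point of this grid.

\begin{definition}
An \emph{$I$-flattening} of $g\in G$ is a family $H_{jk}\in\ft$, $(j,k)\in I$, such that $g_{jk}\in G^0$, $\exp H_{jk}=[g_{jk}]_0$, and
\[
H_{jk}-H_{j-1,k}\in\C\alpha_{i_j}^\vee,\qquad H_{jk}-H_{j,k-1}\in\C\alpha_{i_k}^\vee
\]
whenever the indices lie in $I$.
Let $U_I$ be the manifold of elements of $G$ equipped with an $I$-flattening.
\end{definition}

The occurrences of a letter $i$ in the word $(i_1,\dots,i_m)$ cut the grid into rectangles.
By Lemma \ref{lem:reflection}, $\Delta_i(g_{jk})$ is constant on each of them.
So an $I$-flattening is just a free choice of one logarithm $\omega_i(H_{jk})$ for each $i$ and each rectangle meeting $I$.
Since every letter occurs in the word, no rectangle meets two opposite sides of the grid.

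\begin{lemma}\label{lem:contractible}
The manifold $U_I$ is contractible if $I$ is a point, a row or a column.
It is connected if $I$ is the grid.
\end{lemma}
\begin{proof}
For a point, $U_I\cong N_-\times\ft\times N_+$.
Rows and columns are exchanged by transposition, and the columns differ by right multiplication by constants.
So we consider the column $k=0$.

Put $M_j=\bar s_{i_j}y_{i_j}(c_j)\cdots\bar s_{i_1}y_{i_1}(c_1)$.
The element $\bar w_m^{-1}M_m$ is the product of the elements $\bar w_{l-1}^{-1}y_{i_l}(c_l)\bar w_{l-1}$, one from each negative root subgroup.
Hence every $g\in G^0$ is uniquely of the form $\bar w_m^{-1}M_mtn_+$.
Since the word is reduced, $\bar w_jg\in N_-M_jtn_+$.
Suppose $M_{j-1}\in G^0$, and write $M_{j-1}=n\,y_{i_j}(c'_j)b_+$ as in the proof of Lemma \ref{lem:reflection}.
Here $c_j'$ depends only on $c_1,\dots,c_{j-1}$.
Then $M_j\in G^0$ exactly when $c_j+c_j'\ne0$, and in that case $\Delta_{i_j}(M_j)=(c_j+c_j')\Delta_{i_j}(M_{j-1})$.
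Therefore the functions $\log(c_j+c_j')$, $\log t$ and $n_+$ identify $U_I$ with $\C^m\times\ft\times N_+$.

For the grid, $U_I$ is the covering of a Zariski open subset of $G$ defined by the logarithms of the functions $\Delta_i(g_{jk})$, one for each rectangle.
These functions are irreducible.
No two are proportional, because their weights $(w_j^{-1}\omega_i,w_k^{-1}\omega_i)$ under $T\times T$ are distinct: the weight $w_j^{-1}\omega_i$ drops by a positive root at each occurrence of $i$.
A small loop around one zero divisor thus changes one logarithm by $2\pi\sqrt{-1}$ and fixes the others.
So the monodromy is transitive.
\end{proof}

\subsection{Dilogarithm}
For complex numbers $e,f$ with $\exp e+\exp f=1$, put $z=\exp e$ and
\[
\cL(e,f)=\mathrm{Li}_2(z)+e\,\Log(1-z)-\tfrac12ef\ \in\ \C/4\pi^2\Z .
\]
Across the cut $z>1$, this expression jumps by $\pm2\pi\sqrt{-1}\,(e-\Log z)\in4\pi^2\Z$.
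So $\cL$ is holomorphic, and $d\cL=\frac12(e\,df-f\,de)$.
Up to a constant, it is the extended Rogers dilogarithm of \cite{neumann,GZ}.

Let $H$ be a flattening of $g$ on the grid.
For $1\le j,k\le m$, put
\[
P_{jk}=H_{j-1,k-1}+H_{jk},\qquad Q_{jk}=H_{j,k-1}+H_{j-1,k}.
\]
The difference $Q_{jk}-P_{jk}$ lies in both $\C\alpha_{i_j}^\vee$ and $\C\alpha_{i_k}^\vee$, so it vanishes if $i_j\neq i_k$.
If $i_j=i_k=i$, define $e_{jk}$ and $f_{jk}$ by
\[
Q_{jk}-P_{jk}=e_{jk}\,\alpha_i^\vee,\qquad f_{jk}=-\tfrac12\alpha_i(P_{jk}).
\]
Applying (\ref{eq:FZ}) to $g_{j-1,k-1}$ and dividing by its left-hand side, we obtain $\exp e_{jk}+\exp f_{jk}=1$.
We call
\[
z_{jk}=\exp e_{jk}=\frac{\Delta_i(g_{j,k-1})\,\Delta_i(g_{j-1,k})}{\Delta_i(g_{j-1,k-1})\,\Delta_i(g_{jk})}
\]
a \emph{shape} of $g$.
It is unchanged when $g$ is multiplied by an element of $T$ on either side.
Define
\[
\cD(H)=\sum_{i_j=i_k}d_{i_j}\,\cL(e_{jk},f_{jk})\ \in\ \C/4\pi^2\Z .
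\]

For $\ft$-valued functions $P,Q$, put $\lambda(P,Q)=\frac14(\langle P,dQ\rangle-\langle Q,dP\rangle)$.
This is bilinear and antisymmetric, and $d\lambda(P,Q)=\frac12\langle dP\wedge dQ\rangle$.
On the spaces of flattenings of the column $k$ and of the row $j$, define
\[
\lcol_k=\sum_{j=1}^m\lambda(H_{jk},H_{j-1,k}),\qquad
\lrow_j=\sum_{k=1}^m\lambda(H_{j,k-1},H_{jk}).
\]

\begin{lemma}\label{lem:descent}
We have
\begin{gather*}
d\lcol_k=\beta(g_{mk})-\beta(g_{0k}),\qquad d\lrow_j=\beta(g_{jm})-\beta(g_{j0}),\\
d\cD=\lcol_m-\lcol_0-\lrow_m+\lrow_0 .
\end{gather*}
\end{lemma}
\begin{proof}
The first two equations follow from Lemma \ref{lem:reflection}.
The right-hand side of the third is the sum over $1\le j,k\le m$ of
\[
\lambda(H_{jk},H_{j-1,k})-\lambda(H_{j,k-1},H_{j-1,k-1})-\lambda(H_{j,k-1},H_{jk})+\lambda(H_{j-1,k-1},H_{j-1,k}).
\]
This equals $\lambda(P_{jk},Q_{jk})=\lambda(P_{jk},Q_{jk}-P_{jk})$, which vanishes if $i_j\ne i_k$.
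If $i_j=i_k=i$, then $\langle P_{jk},\alpha_i^\vee\rangle=-2d_if_{jk}$, and the term equals $\frac{d_i}2(e_{jk}\,df_{jk}-f_{jk}\,de_{jk})$.
\end{proof}

\section{Chern-Simons integral as a sum of dilogarithms}\label{sec:wz}
In this section, we evaluate first the Wess-Zumino term of a surface, and then the integral in (\ref{eq:defCS}).

\subsection{Wess-Zumino term}
Let $S$ be a closed oriented surface, and let $g:S\to G$ be a map.
Since $G$ is 2-connected, $g$ extends to any compact oriented 3-manifold bounded by $S$.
The integral $W(g)\in\C/4\pi^2\Z$ of $\Omega$ over the extension depends only on $g$.

Suppose $S=S_0\cup S_m=S^0\cup S^m$ are two decompositions of $S$, along transverse closed 1-manifolds $\gamma=\partial S_0$ and $\gamma'=\partial S^0$.
For $p\in\gamma\cap\gamma'$, let $\sgn(p)$ be the sign of the basis formed by a normal pointing into $S_m$ and a normal pointing into $S^m$.
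For $p\in S$, let $J(p)$ be $\{0\}$ on $S_0\setminus\gamma$, $\{m\}$ on $S_m\setminus\gamma$, and $\{0,\dots,m\}$ on $\gamma$.
Define $J'(p)$ likewise from $S^0$, $S^m$ and $\gamma'$.
A \emph{flattening of the map} $g$ assigns to each $p$ a $J(p)\times J'(p)$-flattening of $g(p)$, in such a way that each $H_{jk}$ is continuous where it is defined.

\begin{proposition}\label{prop:wz}
For a map with a flattening,
\[
W(g)=\sum_{j,k}\int_{S_j\cap S^k}\beta(g_{jk})+\sum_k\int_{\gamma\cap S^k}\lcol_k+\sum_j\int_{\gamma'\cap S_j}\lrow_j+\sum_{p\in\gamma\cap\gamma'}\sgn(p)\,\cD(H(p)),
\]
where $j$ and $k$ run over $\{0,m\}$.
\end{proposition}
\begin{proof}
We first deform $g$, together with its flattening, to a constant.
By Lemma \ref{lem:contractible}, the values at the points of $\gamma\cap\gamma'$ can be joined to one base point by paths.
By the contractibility statements of that lemma, this homotopy extends over $\gamma\cup\gamma'$, and then over $S$, with constant final value.
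For the constant map both sides vanish, since $\sum\sgn(p)$ is the intersection number of two null-homologous cycles.

It remains to show that both sides change equally along the homotopy.
The change of $W$ is the sum of the integrals of $d\beta(g_{jk})$ over $[0,1]\times(S_j\cap S^k)$.
By Stokes' theorem, this is the change of the first sum, plus the integrals of
\[
\beta(g_{mk})-\beta(g_{0k})=d\lcol_k\quad\text{and}\quad\beta(g_{jm})-\beta(g_{j0})=d\lrow_j
\]
over $[0,1]\times(\gamma\cap S^k)$ and $[0,1]\times(\gamma'\cap S_j)$, respectively.
By Stokes' theorem again, these integrals give the changes of the second and third sums, plus terms on $[0,1]\times\{p\}$.
The point $p$ has coefficient $\sgn(p)$ in the boundaries of $\gamma\cap S^0$ and $\gamma'\cap S_m$, and coefficient $-\sgn(p)$ in those of $\gamma\cap S^m$ and $\gamma'\cap S_0$.
So its term is the integral of $\sgn(p)(\lcol_m-\lcol_0-\lrow_m+\lrow_0)$, which is $\sgn(p)\,d\cD$ by Lemma \ref{lem:descent}.
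\end{proof}

\subsection{Decomposition into four pieces}
Let $E$ be a compact oriented 3-manifold with a flat $G$-bundle.
Suppose $E=V_0\cup V_1\cup V_2\cup V_3$, where the pieces meet locally like the dual cells of the vertices of a tetrahedron, and only $V_2$ meets $\partial E$.
We write $V_{01}=V_0\cap V_1$, and so on.
For $p\in V_{0123}$, let $o(p)$ be the orientation sign of a small tetrahedron around $p$ whose ordered vertices lie in $V_0,V_1,V_2,V_3$.
Put $S=\partial(V_0\cup V_1)$ and
\[
S_0=S\cap V_0,\qquad S_m=S\cap V_1,\qquad S^0=S\cap V_2,\qquad S^m=S\cap V_3 .
\]
With the boundary orientation of $S$, we have $o(p)=-\sgn(p)$.

\begin{proposition}\label{prop:four}
Let $u$ be a section over $V_0\cup V_1$, adapted to parallel $B_-$-cosets on $V_0$ and to parallel $B_+$-cosets on $V_1$.
Let $v$ be a section over $V_2\cup V_3$, adapted to parallel $B_+$-cosets on $V_2$ and to parallel $B_-$-cosets on $V_3$.
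Suppose $g=uv^{-1}:S\to G$ has a flattening $H$.
Then every section $\sigma$ over $E$ extending $v$ satisfies
\[
\int_E\Omega(\sigma)=\sum_{p\in V_{0123}}o(p)\,\cD(H(p))\quad\text{in }\C/4\pi^2\Z .
\]
\end{proposition}
\begin{proof}
We have $\Omega(u)=0$ and $\Omega(v)=0$.
Apply (\ref{eq:PW}) to $u=(u\sigma^{-1})\sigma$ on $V_0\cup V_1$.
Since $(g|v)=-(u|v^{-1})$ by (\ref{eq:assoc}), we get
\begin{equation}\label{eq:clutch}
\int_E\Omega(\sigma)=-W(g)-\int_S(u|v^{-1}).
\end{equation}

On $V_{01}$ the section $u$ moves in a parallel $T$-coset, and so does $v$ on $V_{23}$.
Put $\vartheta_j=w_j\vartheta_u$ and $\vartheta'_k=w_k\vartheta_v$.
Wherever $H_{jk}$ is defined, $\bar w_ju$ moves in a parallel $B_-$-coset and $\bar w_kv$ in a parallel $B_+$-coset.
Hence $dH_{jk}=\vartheta_j-\vartheta'_k$.
Define
\[
\kappa_{jk}=\tfrac14\langle H_{jk},\vartheta_j+\vartheta'_k\rangle .
\]
By (\ref{eq:beta}) with a constant middle factor, on $S_j\cap S^k$ we have
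\begin{equation}\label{eq:kappa}
\beta(g_{jk})+(u|v^{-1})=-\tfrac12\langle\vartheta_j\wedge\vartheta'_k\rangle=-d\kappa_{jk}.
\end{equation}

On $\gamma\cap S^k$, the difference $H_{jk}-H_{j-1,k}$ is a multiple of $\alpha_{i_j}^\vee$.
So it is orthogonal to $\vartheta_j+\vartheta_{j-1}=(s_{i_j}+1)\vartheta_{j-1}$.
It follows that
\[
\lambda(H_{jk},H_{j-1,k})
=\tfrac14\langle H_{jk},\vartheta_{j-1}-\vartheta'_k\rangle-\tfrac14\langle H_{j-1,k},\vartheta_j-\vartheta_k'\rangle
=\kappa_{j-1,k}-\kappa_{jk}.
\]
Thus $\lcol_k=\kappa_{0k}-\kappa_{mk}$.
In the same way, $\lrow_j=\kappa_{j0}-\kappa_{jm}$ on $\gamma'\cap S_j$.
Now substitute Proposition \ref{prop:wz} into (\ref{eq:clutch}).
By (\ref{eq:kappa}) and Stokes' theorem, the surface integrals cancel the line integrals.
What remains is $-\sum\sgn(p)\cD(H(p))$.
\end{proof}

\section{Chern-Simons invariant in terms of quandle homology}\label{sec:main}
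In this section, we define the weight of a crossing, prove the main theorem, and derive its consequences.

\subsection{Weight of a crossing}\label{subsec:weight}
For $r\in B_+B_-$, choose $h_r\in\ft$ and $u_r\in N_-$ with $r\in N_+e^{h_r}u_r$.
For $x\in X$, choose $a_x\in F_x$, and choose a logarithm $L_x$ of $[a_x^{-1}]_0$ if $a_x^{-1}\in G^0$.

We call a pair $(r,x)$ an \emph{edge}, with the sides $r^0=r$ and $r^1=r\mu_x$.
It is \emph{generic} if $r^\nu\in B_+B_-$ and $\bar w_ju_{r^\nu}a_x^{-1}\in G^0$ for all $j$ and for $\nu=0,1$.
For a generic edge, choose flattenings $(C^\nu_j)_{0\le j\le m}$ of $u_{r^\nu}a_x^{-1}$ on the column $k=0$ such that
\begin{equation}\label{eq:edge}
C^\nu_0=L_x,\qquad C^\nu_m+w_mh_{r^\nu}=D(r,x)+\nu\,\xi_x\qquad(\nu=0,1).
\end{equation}
Here $D(r,x)$ is any logarithm of $[\bar w_mra_x^{-1}]_0$.
This is possible because $u_{r^\nu}\in N_-$ and $[\bar w_mr\mu_xa_x^{-1}]_0=[\bar w_mra_x^{-1}]_0\,e^{\xi_x}$.

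A symbol $r\otimes(x,y)$ is \emph{generic} if the four edges $(r,x)$, $(r\mu_y,x*y)$, $(r,y)$ and $(r\mu_x,y)$ are generic.
For a given side of an edge, the translated pair $(g_1r^\nu g_2,F_xg_2)$ takes all possible values as $g_1,g_2$ vary.
So any finite set of edges is made generic by all translations in a dense Zariski open subset of $G\times G$.

Let $r\otimes(x,y)$ be generic.
Put $a_0=a_x$, $a_1=a_y$ and
\[
\tau_0=D(r\mu_y,x*y)-D(r,x),\qquad\tau_1=\xi_y .
\]
Then $a_0\mu_y\in N_+e^{\tau_0}a_{x*y}$ and $a_1\mu_y\in N_+e^{\tau_1}a_y$.
Choose an auxiliary element $q\in G$.
For $\nu=0,1$, choose $h'_\nu\in\ft$ and $v_\nu\in N_+a_\nu\cap N_-e^{h'_\nu}q$.
For $\delta=(\delta_1,\delta_2,\delta_3)\in\{0,1\}^3$, put
\[
r_\delta=r\mu_x^{\delta_1}\mu_y^{\delta_2},\qquad g^\delta=u_{r_\delta}\,(v_{\delta_3}\mu_y^{\delta_2})^{-1}.
\]
We take $q$ so that $v_0$ and $v_1$ exist and all $g^\delta_{jk}$ lie in $G^0$.
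Each of these conditions is Zariski open and non-empty.
Indeed, as $q$ varies, $\bar w_jg^\delta$ runs over a coset $b_-N_+$ with $b_-\in B_-$, and $N_+\bar w_k^{-1}$ meets $G^0$.

The index $\delta$ singles out one side of one of the four edges.
For $\delta_3=0$ it is the side $\delta_1$ of $(r\mu_y^{\delta_2},x\cdot\mu_y^{\delta_2})$.
For $\delta_3=1$ it is the side $\delta_2$ of $(r\mu_x^{\delta_1},y)$.
Let $C^\delta$ be the column chosen for this side.

\begin{lemma}\label{lem:exist}
The eight elements $g^\delta$ have flattenings $H^\delta$ on the grid such that, for all $j$ and $k$,
\begin{itemize}
\item[(F1)] $H^\delta_{0k}$ does not depend on $\delta_1$;
\item[(F2)] $H^\delta_{mk}+w_mh_{r_\delta}$ does not depend on $\delta_2$;
\item[(F3)] $H^\delta_{jm}+w_mh'_{\delta_3}$ does not depend on $\delta_3$;
\item[(F4)] $H^\delta_{j0}+\delta_2\tau_{\delta_3}=C^\delta_j$.
\end{itemize}
\end{lemma}
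\begin{proof}
The exponentials of the first three quantities are
\[
[\mu_y^{-\delta_2}v_{\delta_3}^{-1}\bar w_k^{-1}]_0,\qquad
[\bar w_mr\mu_x^{\delta_1}v_{\delta_3}^{-1}\bar w_k^{-1}]_0,\qquad
[\bar w_ju_{r_\delta}\mu_y^{-\delta_2}q^{-1}\bar w_m^{-1}]_0 .
\]
So (F1)--(F3) hold after exponentiation, and so does (F4) by the property of $\tau_0$ and $\tau_1$.
The four conditions concern the four sides of the grid, and logarithms on different rectangles are independent.
Hence only the corners need to be checked.

At $(0,0)$, (F4) implies (F1) by (\ref{eq:edge}).
At $(m,0)$, (F4) and (\ref{eq:edge}) show that $H_{m0}^\delta+w_mh_{r_\delta}$ is $D(r,x)+\delta_1\xi_x$ if $\delta_3=0$, and $D(r\mu_x^{\delta_1},y)$ if $\delta_3=1$.
This gives (F2).
At the other two corners, we let $H^\delta_{0m}+w_mh'_{\delta_3}$ depend only on $\delta_2$, and let $H^\delta_{mm}+w_m(h_{r_\delta}+h'_{\delta_3})$ depend only on $\delta_1$.
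\end{proof}

We define the \emph{weight} of a generic symbol by
\begin{equation}\label{eq:weight}
\cs(r\otimes(x,y))=\sum_{\delta\in\{0,1\}^3}(-1)^{\delta_1+\delta_2+\delta_3}\,\cD(H^\delta)+\tfrac12\langle\xi_x,\tau_0-\xi_x\rangle ,
\end{equation}
and extend it linearly.
If the letter $i$ occurs $m_i$ times in the reduced word, the weight contains $8\sum_im_i^2$ dilogarithms.

\begin{theorem}\label{thm:main}
Let $G$ be a simply connected complex simple Lie group.
There is a class $[\cs]\in H^2_Q(X;\mathrm{Hom}(\Z[G],\C/4\pi^2\Z))$, independent of all choices, whose value on any $2$-cycle is the weight (\ref{eq:weight}) of any generic translate of that cycle.
For every oriented link $L\subset S^3$ and every shadow coloring $\cS$ of a diagram of $L$,
\[
\langle[\cs],[C(\cS)]\rangle=\CS(L,\cS),
\]
where $\CS(L,\cS)$ is the Chern-Simons invariant of the decorated representation given by $\cS$.
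Every representation $\pi_1(S^3\setminus L)\to G$ is given by some $\cS$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\cS$ be a shadow coloring of a diagram on a closed oriented surface $\Sigma$.
The diagram defines a link in $\Sigma\times[-1,1]$.
We cap off the two ends by handlebodies, which are balls when $\Sigma=S^2$.
For each component $K$, we take as longitude the blackboard longitude minus $\sum\varepsilon_c$ meridians, where $c$ runs over the crossings at which $K$ passes under.
In $S^3$ this is the longitude of Section \ref{sec:cs}.

We decompose the exterior $E$ as follows.
Thicken the link to tubes of square cross-section, and let $V_2$ be a collar of $\partial E$ inside them.
At each crossing, put a cube $[0,1]^3$ between the two tubes, and let $V_3$ be the union of these cubes.
We use $(\delta_1,\delta_2,\delta_3)$ as coordinates on the cube.
The face $\delta_3=0$ lies on the under-strand, and the face $\delta_3=1$ on the over-strand.
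The coordinates $\delta_1$ and $\delta_2$ increase towards the left of the under-strand and of the over-strand, respectively.
Push the regions of the diagram so that they are bounded by lines along the tubes and by the vertical edges of the cubes.
They divide the rest of $E$ into an upper part $V_0$ and a lower part $V_1$.

Thus $V_{01}$ is the union of the regions, and $V_{02}$ consists of one strip over each arc.
The faces of a cube with $\delta_2$, $\delta_1$ or $\delta_3$ constant lie in $V_0$, $V_1$ or $V_2$, respectively.
The points of $V_{0123}$ are the vertices of the cubes.
The coordinates $(\delta_2,\delta_1,\delta_3)$ have orientation $\varepsilon_c$, so the vertex $\delta$ has the sign
\begin{equation}\label{eq:sign}
o(\delta)=(-1)^{\delta_1+\delta_2+\delta_3}\varepsilon_c .
\end{equation}

The coloring defines a flat bundle on $E$.
It is trivial over $V_0$, and all colors refer to this chart.
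Over $V_1$ it has a parallel section $\mathbf r$, which equals the region color on each region.
Over a cube, a parallel section with value $a$ on the face $\delta_2=0$ has value $a\mu_y$ on the face $\delta_2=1$.
This is consistent with $\mathbf r$.
The flags $F_x$ on the strips extend to a parallel flag on $V_2$, and the meridian of an arc colored $x$ has holonomy $\mu_x$.
So we obtain a decorated representation, which for $\Sigma=S^2$ is the one in Section \ref{sec:quandle}.
Its isomorphism class is unchanged by translations.

\begin{proposition}\label{prop:diagram}
Suppose that all edges of the colored diagram are generic.
Then $\cs(C(\cS))$ is the Chern-Simons invariant of this decorated representation.
This holds even if the choices in \S\ref{subsec:weight} are made separately for each region, arc, edge and crossing.
\end{proposition}
\begin{proof}
We construct sections $u$ and $v$ as in Proposition \ref{prop:four}.
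All the extensions below exist because $N_\pm$ and $\ft$ are contractible.

Let $u=u_r$ on a region colored $r$.
Extend $u$ over $V_0$ with values in $N_-$.
Extend it over $V_1$ so that $u\in e^{-\mathbf h}N_+\mathbf r$, where $\mathbf h:V_1\to\ft$ equals $h_r$ on a region colored $r$.

On the two horizontal faces of a cube, let $v$ be parallel, with value $v_{\delta_3}\mu_y^{\delta_2}$ on their edges in $V_0$.
Let $\mathbf q$ be the parallel section over the cube with value $q$ on the face $\delta_2=0$.
Extend $v$ over the cube so that $v\in N_-e^{\mathbf h'}\mathbf q$, where $\mathbf h'=h'_{\delta_3}$ on the horizontal faces.
Extend it over the strip of an arc colored $x$ so that $v\in N_+e^{\mathbf t}a_x$, where $\mathbf t=\delta_2\tau_{\delta_3}$ on the edges of the cubes.

Next we extend the flattenings $H^\delta$ from the vertices to a flattening of $g=uv^{-1}$.
On the strip of $x$, put $H_{00}=L_x-\mathbf t$.
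On a line along a tube, put $H_{j0}=C_j-\mathbf t$, where $C$ is the column of the corresponding side of an edge.
These agree with each other by (\ref{eq:edge}), and with $H^\delta$ by (F4).
Along the edges of a cube in the directions $\delta_1$, $\delta_2$ and $\delta_3$, keep
\[
H_{0k},\qquad H_{mk}+w_m\mathbf h,\qquad H_{jm}+w_m\mathbf h'
\]
constant, respectively.
This is possible by (F1)--(F3).
On the faces in $V_0$ keep $H_{0m}+w_m\mathbf h'$ constant, and on the faces in $V_1$ keep $H_{mm}+w_m(\mathbf h+\mathbf h')$ constant.
Now $H_{m0}$ is defined and continuous on $\partial V_{12}$, and we extend it over $V_{12}$ arbitrarily.
The equation $[\bar w_muv^{-1}]_0=\exp H_{m0}$ determines an adapted section $v$ on $V_{12}$ up to $N_+$, so $v$ extends over $V_{12}$.
Finally, extend $v$ over the collar $V_2$.

We compute the periods of $\vartheta_v$.
This form is $d\mathbf t$ on $V_{02}$, zero on $V_{23}$, and $-d(H_{m0}+w_m\mathbf h)$ on $V_{12}$.
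A meridian passes under its strand from right to left and returns over it.
By (\ref{eq:edge}), its period is $-\xi_K$.
The blackboard longitude runs along the strips and across the faces $\delta_3=0$.
At a crossing where $K$ passes under, $\mathbf t$ jumps by $\varepsilon_c\tau_0$, so the period is $-\sum\varepsilon_c\tau_0$.
Therefore any extension $\sigma$ of $v$ may be used in (\ref{eq:defCS}), and
\begin{equation}\label{eq:eta}
\eta_K=\sum_{K\text{ under at }c}\varepsilon_c(\tau_0-\xi_K).
\end{equation}
By Proposition \ref{prop:four} and (\ref{eq:sign}), the dilogarithms in $\cs(C(\cS))$ add up to $\int_E\Omega(\sigma)$.
By (\ref{eq:eta}), the remaining terms add up to $\frac12\sum_K\langle\xi_K,\eta_K\rangle$.
\end{proof}

We can now finish the proof of the theorem.
Write a 2-cycle as $C(\cS)$ for a diagram on a surface.
By Proposition \ref{prop:diagram}, the weight of a generic translate depends neither on the translate nor on the choices.
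Any two cycles have a common generic translation, so we obtain a homomorphism on 2-cycles.

We check that it vanishes on the cycles (\ref{eq:trivial}).
The first is represented by three great circles on $S^2$ placed at different heights, and the second by a diagram on $S^2$ with one crossing.
Both are diagrams of trivial links.
Any decorated representation of a trivial link is also given by a diagram without crossings, so its Chern-Simons invariant is zero by Proposition \ref{prop:diagram}.
Hence $[\cs]$ is well defined.
The formula for links is Proposition \ref{prop:diagram}, and the last assertion is Lemma \ref{lem:borel}. \qed

\subsection{Closed manifolds}
Let $M$ be obtained from $L\subset S^3$ by surgery along the slopes $P_K/Q_K$ with $Q_K\neq0$, measured using our longitudes.
Every closed connected oriented 3-manifold arises in this way.

\begin{corollary}\label{cor:closed}
Let $\rho:\pi_1(M)\to G$ be any representation.
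Its restriction to the link group has a decoration such that $P_K\xi_K+Q_K\eta_K=0$ for some logarithms $\eta_K$ of the $T$-parts of the longitudes.
For a shadow coloring $\cS$ giving such a decoration,
\[
\hat c_2(M,\rho)=\langle[\cs],[C(\cS)]\rangle+\sum_K\frac{P_K}{2Q_K}\langle\xi_K,\xi_K\rangle .
\]
\end{corollary}
\begin{proof}
The holonomy of each filling solid torus is cyclic, so it fixes a flag.
The equation $P_K\xi_K+Q_K\eta_K=0$ says exactly that an adapted section with these periods extends as an adapted section over the solid torus.
Such sections exist, and $\Omega$ vanishes on them.
So $\hat c_2(M,\rho)=\int_E\Omega(\sigma)$, and the formula follows from (\ref{eq:defCS}) and Theorem \ref{thm:main}.
\end{proof}

\subsection{Bloch group}
Let $\mathcal P(\C)$ be the pre-Bloch group, generated by symbols $[z]$ subject to the five term relation.
For a generic symbol, put
\[
b(r\otimes(x,y))=\sum_\delta(-1)^{\delta_1+\delta_2+\delta_3}\sum_{i_j=i_k}d_{i_j}[z^\delta_{jk}]\ \in\ \mathcal P(\C),
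\]
where $z_{jk}^\delta$ are the shapes of $g^\delta$.

\begin{proposition}
Evaluating $b$ on generic translates gives a well-defined homomorphism $b:H_2^Q(X;\Z[G])\to\mathcal P(\C)$.
Thus $b([C(\cS)])$ is an invariant of a link with a decorated representation.
\end{proposition}
\begin{proof}
We use two results of Suslin \cite{suslin}: the Bloch groups of $\C$ and $\C(t)$ coincide, and $\mathcal P(\C)$ is torsion free.
They imply that a combination $\sum n_\nu[z_\nu(t)]$ with $z_\nu\in\C(t)$ is independent of $t$, provided that a non-zero multiple of $\sum n_\nu\,z_\nu\wedge(1-z_\nu)$ lies in $\bigwedge^2\C^*$.

The shapes are rational functions of the region colors, the pairs $(\mu_x,F_x)$ and the elements $q$.
Let these data depend rationally on $t$, and suppose that the cycle is always a translate of a fixed cycle, or always of one of the forms (\ref{eq:trivial}).
Then $\CS$ is constant, and each $\eta_K$ is locally constant.
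In the first case $\xi_K$ is constant, and in the second case $e^{\eta_K}=1$.
Write the value of $b$ as $\sum n_\nu[z_\nu]$.
By Proposition \ref{prop:diagram},
\[
\sum n_\nu(e_\nu\,df_\nu-f_\nu\,de_\nu)=-\sum_K\langle d\xi_K,\eta_K\rangle ,
\]
which is $2\pi\sqrt{-1}$ times an integral combination of forms $d\log(t-t_l)$.
Factor $z_\nu$ and $1-z_\nu$ into constants and factors $t-t_l$.
The functions $1$ and $\log(t-t_l)$ are linearly independent over $\C(t)$.
So in $\sum n_\nu\,z_\nu\wedge(1-z_\nu)$ the terms $(t-t_l)\wedge(t-t_{l'})$ cancel, and the constant paired with each $t-t_l$ is a root of unity.
Hence $b$ is independent of $t$.

Any two points of either parameter space lie in a chart isomorphic to a Zariski open subset of an affine space, so they are joined by such a family.
Therefore $b$ does not depend on the translate or on the elements $q$, and it is constant on each of the two families (\ref{eq:trivial}).
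When every $\mu_x$ is $1$, the element $g^\delta$ does not depend on $\delta_2$.
So both constants are zero.
\end{proof}

Now let $G=\SL(2,\C)$.
We embed the parabolic quandle of \cite{IK} in $X$ by taking the lift of trace $2$, its fixed flag, and $\xi=0$.
Let $\hatbeta$ denote Neumann's invariant of a parabolic representation, which lies in the extended Bloch group.
Let $R$ be his homomorphism from that group to $\C/\pi^2\Z$ \cite{neumann}.

\begin{proposition}\label{prop:parabolic}
For a parabolic coloring, $\langle[\cs],[C(\cS)]\rangle\equiv R(\hatbeta)$ modulo $\pi^2$, and $b([C(\cS)])$ is the image of $\hatbeta$ in $\mathcal P(\C)$.
These two values determine $\hatbeta$.
For the holonomy of a hyperbolic link, the first is $\sqrt{-1}$ times the complex volume modulo $\pi^2$.
\end{proposition}
\begin{proof}
Let $\bar G=\PSL(2,\C)$, regarded as a discrete group, and let $N$ be the image of $N_+$.
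The extended Bloch group is $H_3(\bar G)$, and $R$ is the Cheeger-Chern-Simons class.
There is an exact sequence
\[
0\to H_3(\bar G)\to H_3(\bar G,N)\to H_2(N)\to0,
\]
with a retraction $\mathrm{pr}$ onto $H_3(\bar G)$ that is invariant under conjugation by $T$.
The invariant $\hatbeta$ is the image of the fundamental class under $\mathrm{pr}$ (see \cite{neumann} and \cite[\S7.3]{IK}).

Represent a relative class by a compact 3-manifold, cap it off by handlebodies carrying $N_+$-connections, and take the Chern-Simons invariant.
Since the invariant form vanishes on the Lie algebra of $N_+$, this defines a $T$-invariant extension $\Phi$ of $R$ to $H_3(\bar G,N)$.
Thus $\Phi-R\circ\mathrm{pr}$ is a $T$-invariant homomorphism on the rational vector space $H_2(N)=\bigwedge^2_\Z\C$.
Some element of $T$ acts on this space by $4$, so $\Phi=R\circ\mathrm{pr}$.
In the proof of Lemma \ref{lem:CS} we now have $\xi_K=0$ and $e^{\eta_K}=\pm1$.
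So the connection there, viewed in $\bar G$, reduces to $N_+$ over the tubes.
Hence $\CS$ is the value of $\Phi$ modulo $\pi^2$, which proves the congruence.

The shape of $g^\delta$ is the cross ratio of the four flags on $V_0,\dots,V_3$.
Our eight tetrahedra at a crossing arise from the four of \cite{IK} by subdividing their common edge.
So the five term relation identifies $b([C(\cS)])$ with the image of $\hatbeta$.
Finally, $R$ is injective on the kernel of the map to $\mathcal P(\C)$, and $R(\hatbeta)$ gives the complex volume in the hyperbolic case \cite[\S7 and Corollary 14.6]{neumann}.
\end{proof}

\section{Example}
In this section, we write out the shapes in low rank and evaluate the invariant in two cases.

For $G=\SL(2,\C)$, a matrix $(p_{ab})$ has the single shape $p_{12}p_{21}/(p_{11}p_{22})$.
For $G=\SL(3,\C)$ and the word $(1,2,1)$, it has the five shapes
\[
\frac{p_{a,b+1}\,p_{a+1,b}}{p_{ab}\,p_{a+1,b+1}}\quad(1\le a,b\le2),\qquad
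\frac{p_{12,23}\;p_{23,12}}{p_{12,12}\;p_{23,23}},
\]
where $p_{ab,cd}$ is the minor with rows $a,b$ and columns $c,d$.

Next let $G$ be arbitrary, and suppose that all arcs of a diagram on $S^2$ carry the same flag.
Use the same $a_x$ and $L_x$ for all arcs.
Choose one column for each region, so that $C_m+w_mh_r$ increases by $\xi_x$ when an arc colored $x$ is crossed from right to left.
Then $\tau_0=\tau_1=\xi_y$ at every crossing, and we can take $H^\delta$ independent of $\delta_3$.
The dilogarithms in (\ref{eq:weight}) cancel in pairs, and we obtain
\begin{equation}\label{eq:reducible}
\CS=\frac12\sum_c\varepsilon_c\langle\xi_{x_c},\xi_{y_c}-\xi_{x_c}\rangle
=-\frac12\sum_{\{K,K'\}}\mathrm{lk}(K,K')\,\langle\xi_K-\xi_{K'},\xi_K-\xi_{K'}\rangle .
\end{equation}
The last sum runs over unordered pairs of distinct components.

Finally, consider the right-handed trefoil and $G=\SL(2,\C)$.
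Send two Wirtinger generators to
\[
\mu_1=\begin{pmatrix}e^s&1\\0&e^{-s}\end{pmatrix},\qquad
\mu_2=\begin{pmatrix}e^s&0\\1-e^{2s}-e^{-2s}&e^{-s}\end{pmatrix},
\]
and decorate $\mu_1$ by the flag $B_+$ and $\xi=s\alpha_1^\vee$.
The longitude is $(\mu_1\mu_2)^3\mu_1^{-6}=-\mu_1^{-6}$, so $d\CS=-12s\,ds$ by Lemma \ref{lem:CS}.
At $s=\pi\sqrt{-1}/6$ all arcs carry the same flag, and $\CS=0$ by (\ref{eq:reducible}).
Hence
\[
\langle[\cs],[C(\cS)]\rangle=-6s^2-\frac{\pi^2}6 .
\]
The $+1$ surgery on this knot is the Poincar\'e sphere.
The values $s=\pi\sqrt{-1}/5$ and $s=3\pi\sqrt{-1}/5$ satisfy the condition of Corollary \ref{cor:closed}, which gives
\[
\hat c_2=-5s^2-\frac{\pi^2}6=4\pi^2\cdot\frac1{120}\quad\text{and}\quad4\pi^2\cdot\frac{49}{120},
\]
respectively.
These are the well-known invariants of its two irreducible flat connections.

\begin{thebibliography}{99}
\bibitem{CKS} J. S. Carter, S. Kamada, M. Saito, {\it Geometric interpretations of quandle homology}, J. Knot Theory Ramifications 10 (2001), 345--386.

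\bibitem{dupont} J. L. Dupont, {\it The dilogarithm as a characteristic class for flat bundles}, J. Pure Appl. Algebra 44 (1987), 137--164.

\bibitem{FG} V. Fock, A. Goncharov, {\it Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006), 1--211.

\bibitem{FZ} S. Fomin, A. Zelevinsky, {\it Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999), 335--380.

\bibitem{FN} D. S. Freed, A. Neitzke, {\it 3d spectral networks and classical Chern-Simons theory}, arXiv:2208.07420.

\bibitem{GTZ} S. Garoufalidis, D. P. Thurston, C. K. Zickert, {\it The complex volume of $\SL(n,\C)$-representations of 3-manifolds}, Duke Math. J. 164 (2015), 2099--2160.

\bibitem{gawedzki} K. Gaw\k{e}dzki, {\it Topological actions in two-dimensional quantum field theories}, Nonperturbative quantum field theory (Carg\`ese, 1987), Plenum, 1988, 101--141.

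\bibitem{GZ} S. Goette, C. K. Zickert, {\it The extended Bloch group and the Cheeger-Chern-Simons class}, Geom. Topol. 11 (2007), 1623--1635.

\bibitem{GK} A. B. Goncharov, O. Kislinskyi, {\it Cluster construction of the second motivic Chern class}, Selecta Math. (N.S.) 29 (2023).

\bibitem{GMT} E. Guadagnini, P. Mathieu, F. Thuillier, {\it Flat connections in three-manifolds and classical Chern-Simons invariant}, arXiv:1710.09629.

\bibitem{inoue} A. Inoue, {\it Quandle homology and relative group homology}, arXiv:2607.00701.

\bibitem{IK} A. Inoue, Y. Kabaya, {\it Quandle homology and complex volume}, Geom. Dedicata 171 (2014), 265--292; arXiv:1012.2923.

\bibitem{KK} P. Kirk, E. Klassen, {\it Chern-Simons invariants of 3-manifolds decomposed along tori and the circle bundle over the representation space of $T^2$}, Comm. Math. Phys. 153 (1993), 521--557.

\bibitem{marche} J. March\'e, {\it Geometric interpretation of simplicial formulas for the Chern-Simons invariant}, arXiv:1011.3139.

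\bibitem{MS22} C. McPhail-Snyder, {\it Surgery calculus for classical $\SL_2(\C)$ Chern-Simons theory}, arXiv:2210.09469.

\bibitem{MS25} C. McPhail-Snyder, {\it A quantization of the $\SL_2(\C)$ Chern-Simons invariant of tangle exteriors}, arXiv:2509.02365.

\bibitem{neumann} W. Neumann, {\it Extended Bloch group and the Cheeger-Chern-Simons class}, Geom. Topol. 8 (2004), 413--474.

\bibitem{nosaka16} T. Nosaka, {\it On the fundamental 3-classes of knot group representations}, arXiv:1609.05766.

\bibitem{nosaka26} T. Nosaka, {\it Loop space models for quandle cohomology operations and Inoue--Kabaya map}, arXiv:2611.40204.

\bibitem{PW} A. M. Polyakov, P. B. Wiegmann, {\it Goldstone fields in two dimensions with multivalued actions}, Phys. Lett. B 141 (1984), 223--228.

\bibitem{steinberg} R. Steinberg, {\it Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem{suslin} A. A. Suslin, {\it $K_3$ of a field and the Bloch group}, Proc. Steklov Inst. Math. 183 (1991), 217--239.

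\bibitem{yoon} S. Yoon, {\it The volume and Chern-Simons invariant of a Dehn-filled manifold}, arXiv:1801.08288.
\end{thebibliography}
\end{document}
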